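\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Lattice stick number of knots]{A short proof of the upper bound on\\ lattice stick number of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong, No and Oh showed that the lattice stick number of a nontrivial knot $K$ other than the trefoil satisfies $s_L(K) \leq 3c(K)+2$, and that $s_L(K) \leq 3c(K)-4$ when $K$ is prime and non-alternating. We derive both bounds from a single construction, in which sticks are saved by choosing the positions of the binding points of an arc presentation on a round circle.
\end{abstract}

\maketitle

\section{Introduction}

The {\em cubic lattice\/} is the union of the lines in $\mathbb{R}^3$ that pass through an integer point and are parallel to a coordinate axis. The maximal segments of a polygon are its {\em sticks\/}, and the {\em lattice stick number\/} $s_L(K)$ is the least number of sticks of a lattice polygon representing the knot $K$. Neither $s_L(K)$ nor the crossing number $c(K)$ changes under reflection, so we identify each knot with its mirror image.

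For polygons with no restriction on directions, Negami \cite{N} showed that $2c(K)$ sticks suffice for a nontrivial knot, and Huh and Oh \cite{HO2} lowered this to $\frac32(c(K)+1)$. In the lattice, the trefoil needs exactly $12$ sticks and the figure-$8$ knot exactly $14$ \cite{HO1}. Adams et al.\ \cite{A} found the value $6p$ for the $(p,p+1)$-torus knot and proved $s_L(K) \leq 6c(K)-4$. Hong, No and Oh \cite{HNO} then obtained the following bound, which we reprove here.

\begin{theorem} \label{thm:main}
Every nontrivial knot $K$ other than the trefoil satisfies $s_L(K) \leq 3c(K)+2$. If $K$ is prime and non-alternating, then $s_L(K) \leq 3c(K)-4$.
\end{theorem}

The proof in \cite{HNO} puts the binding points of an arc presentation on a diagonal line and spends three sticks per arc. Four sticks are then removed by three modifications, one at each end of the diagonal and one that lifts the lowest arc, and these have to be kept from interfering with each other. The $(p,p+1)$-torus knots require a separate estimate.

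We leave the binding points on a round circle, where they can slide freely. Once they are well placed, the lift alone saves three sticks, and the fourth is saved because one chord is already parallel to an axis. So the modifications at the ends, and the intermediate bound that they give, are not needed. We also use exactly $c(K)+2$ or $c(K)$ arcs rather than the least possible number. Then torus knots need no estimate of their own, and their arc index is not used.

The lift, the condition under which it is applied, and the use of duality to isolate the torus knots all come from \cite{HNO}, and the results quoted in Section~\ref{sec:arc} are used there as well. Stacking chords in a round cylinder is the starting point of \cite{HO2}.

\section{Arc index and toroidal presentation} \label{sec:arc}

An {\em arc presentation\/} divides a knot into $n$ arcs lying in $n$ different half-planes, the {\em pages\/}, with a common boundary line. The knot meets this line in the $n$ ends of the arcs, the {\em binding points\/}. The least possible $n$ is the {\em arc index\/} $a(K)$. Every $n \geq a(K)$ occurs, since we can push the middle of an arc onto a new binding point and turn one half of it into a nearby empty page.

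We use the standard toroidal form of an arc presentation (see \cite{C,OSS}). Number the binding points and the pages in their natural orders by $\mathbb{Z}_n$. Going along the knot, let the $t$-th arc, $t \in \mathbb{Z}_n$, run from the binding point $u_t$ to $u_{t+1}$ in the page $v_t$. Thus $t \mapsto u_t$ and $t \mapsto v_t$ are permutations of $\mathbb{Z}_n$. Let $D$ be the unit disk and identify $\partial D$ with $\mathbb{R}/n\mathbb{Z}$. In $S^3 = \partial(D \times D)$ the knot is the union of the chords
\begin{equation} \label{eq:chords}
\overline{u_t u_{t+1}} \times \{v_t\}
\quad \text{and} \quad
\{u_t\} \times \overline{v_{t-1} v_t},
\qquad t \in \mathbb{Z}_n .
\end{equation}
Indeed, bending each chord of the second kind through the center of its disk gives back the arc presentation, with binding circle $\partial D \times \{0\}$.

Rotating or reflecting either factor of $D \times D$ does not change the knot. Neither does exchanging the factors, which replaces $(u_t,v_t)$ by $(v_t,u_{t+1})$ and gives the {\em dual\/} presentation.

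We quote the following results from \cite{BP}, \cite{JP} and \cite{M}.

\begin{theorem}[Bae--Park, Jin--Park] \label{thm:arc}
Every nontrivial knot satisfies $a(K) \leq c(K)+2$. Every non-alternating prime knot satisfies $a(K) \leq c(K)$.
\end{theorem}

\begin{theorem}[Murasugi] \label{thm:M}
For coprime integers $2 \leq p<q$, the $(p,q)$-torus knot has crossing number $(p-1)q$.
\end{theorem}

\section{Lattice stick knots from a round circle}

It is enough to construct polygons whose sticks are parallel to the axes, because an increasing homeomorphism of each axis then makes all the vertices integral.

\begin{lemma} \label{lem:circle}
If $K$ has an arc presentation with $n \geq 5$ arcs in which $u_{t+2}-u_t \neq \pm 1$ for some $t$, then $s_L(K) \leq 3n-4$.
\end{lemma}

\begin{proof}
We may assume that $u_2-u_0 \neq \pm 1$ and $v_0=0$. Read each $v_t$ as an integer in $[0,n-1]$, and push each chord of the second kind in \eqref{eq:chords} onto the boundary arc contained in this interval. Now $K$ lies in the cylinder $D \times [0,n-1]$, which we regard as a subset of $\mathbb{R}^3$. Writing $P_t=(x_t,y_t)$ for the point $u_t$ of $\partial D$, we see that $K$ consists of the chords $P_tP_{t+1}$ at the heights $z=v_t$, joined by one vertical stick over each $P_t$. The heights are distinct, so we can slide the $P_t$ to any positions on $\partial D$ in the same cyclic order.

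Since $P_0$ and $P_2$ are not neighbors on the circle, the arc between them that misses $P_1$ contains a point $P_w$ with $w \neq 0,1,2$. Put all the points except $P_w$ on the semicircle $y>0$, so that $P_1$ and $P_2$, and no other two, have the same $y$-coordinate. Put $P_w$ at the reflection of $P_{w+1}$ in the $x$-axis. Then $P_1P_2$ is parallel to the $x$-axis, $P_wP_{w+1}$ is parallel to the $y$-axis, and the two ends of any other chord have different values of $|y|$. See Figure~\ref{fig}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=2.6,every node/.style={font=\small,inner sep=2pt}]
\draw[gray] (0,0) circle (1);
\coordinate (P0) at (10:1);
\coordinate (P1) at (55:1);
\coordinate (P2) at (125:1);
\coordinate (P3) at (37:1);
\coordinate (P4) at (-100:1);
\coordinate (P5) at (100:1);
\coordinate (R) at (P0 |- P1);
\draw (P0)--(P1) (P2)--(P3)--(P4) (P5)--(P0);
\draw[very thick] (P0)--(R)--(P2) (P4)--(P5);
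\foreach \i in {0,...,5} {\fill (P\i) circle (0.02);}
\node[right] at (P0) {$P_0$};
\node[above right] at (P1) {$P_1$};
\node[above left] at (P2) {$P_2$};
\node[below] at (P4) {$P_w$};
\node[above] at (P5) {$P_{w+1}$};
\node[above right] at (R) {$R$};
\end{tikzpicture}
\end{center}
\caption{The chords and the path $P_0RP_2$, seen from above}
\label{fig}
\end{figure}

Let $R=(x_0,y_1)$. As $P_1$ lies between $P_0$ and $P_2$ on the semicircle, $P_0$ is in the same quadrant as $P_1$, with $|x_0|>|x_1|$ and $y_0<y_1$. So the path $P_0RP_1$ meets $D$ only at its ends, and $RP_1$ prolongs the chord $P_1P_2$. The plane $z=0$ meets $K$ only in the chord $P_0P_1$, so we can replace that chord by $P_0RP_1$. Lift this path to the height $v_1$, letting the ends of the two adjoining vertical sticks follow it. Nothing is in the way, since the rest of $K$ lies in the cylinder. The vertical stick over $P_1$ disappears, and the first two chords have become the two sticks $P_0R$ and $RP_2$.

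Each remaining chord other than $P_wP_{w+1}$ has ends $(x,y)$ and $(x',y')$ with $|y'|<|y|$. The point $(x,y')$ lies in the interior of $D$, and we bend the chord through it into two sticks parallel to the axes. This is an isotopy, as the open disk at that height contains no other part of $K$.

The resulting polygon consists of $n-1$ vertical sticks and $n-1$ horizontal paths. Each path has two sticks, except for $P_wP_{w+1}$, which has one. The total is $3(n-1)-1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

If Lemma~\ref{lem:circle} applies neither to a presentation nor to its dual, then the presentation is the familiar diagonal one of a torus knot.

\begin{lemma} \label{lem:torus}
If $K$ has an arc presentation with $n \geq 5$ arcs in which $u_{t+2}-u_t=\pm 1$ and $v_{t+2}-v_t=\pm 1$ for all $t$, then $n=2p+1$ is odd and $K$ is the $(p,p+1)$-torus knot.
\end{lemma}

\begin{proof}
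Rotate and reflect the factors so that $u_0=v_0=0$ and $u_2=v_2=1$. The sequence $u_0,u_2,u_4,\dots$ moves by unit steps, and it never turns back because $u_{t+4} \neq u_t$. Hence $u_{2s}=s$, and likewise $v_{2s}=s$. The $u_{2s}$ take all $n$ values, so $n$ is odd, say $n=2p+1$, and $u_t=v_t=(p+1)t$.

Push the chords \eqref{eq:chords} within their disks onto the torus $\partial D \times \partial D$, with coordinates $(u,v)$. For the first kind use the boundary arc along which $u$ increases by $p+1$, and for the second the one along which $v$ decreases by $p$. Then $u-v$ runs from $0$ to $p+1$ on arcs of the first kind and from $p+1$ to $n$ on arcs of the second kind, so no two arcs cross. Thus $K$ is a simple closed curve on this torus that winds $p+1$ times around one factor and $p$ times around the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $n=c(K)$ if $K$ is prime and non-alternating, and $n=c(K)+2$ otherwise. We must show that $s_L(K) \leq 3n-4$. We have $n \geq 5$, since a nontrivial knot has at least three crossings and a non-alternating knot at least eight. By Theorem~\ref{thm:arc}, $K$ has an arc presentation with exactly $n$ arcs. If Lemma~\ref{lem:circle} applies to it or to its dual, we are done. Otherwise $K$ is the $(p,p+1)$-torus knot by Lemma~\ref{lem:torus}, and Theorem~\ref{thm:M} gives
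\[ 2p+1 = n \geq c(K) = p^2-1 . \]
So $p=2$ and $K$ is the trefoil, which was excluded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} C. Adams, M. Chu, T. Crawford, S. Jensen, K. Siegel and L. Zhang,
{\em Stick index of knots and links in the cubic lattice},
J. Knot Theory Ramifications \textbf{21} (2012); arXiv:1205.5256.

\bibitem{BP} Y. Bae and C.-Y. Park,
{\em An upper bound of arc index of links},
Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000), 491--500.

\bibitem{C} P. R. Cromwell,
{\em Embedding knots and links in an open book I: Basic properties},
Topology Appl. \textbf{64} (1995), 37--58.

\bibitem{HNO} K. Hong, S. No and S. Oh,
{\em Upper bound on lattice stick number of knots},
Math. Proc. Cambridge Philos. Soc. \textbf{155} (2013), 173--179; arXiv:1209.0048.

\bibitem{HO1} Y. Huh and S. Oh,
{\em Lattice stick numbers of small knots},
J. Knot Theory Ramifications \textbf{14} (2005), 859--867.

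\bibitem{HO2} Y. Huh and S. Oh,
{\em An upper bound on stick number of knots},
J. Knot Theory Ramifications \textbf{20} (2011), 741--747.

\bibitem{JP} G. T. Jin and W. K. Park,
{\em Prime knots with arc index up to 11 and an upper bound of arc index for non-alternating knots},
J. Knot Theory Ramifications \textbf{19} (2010), 1655--1672.

\bibitem{M} K. Murasugi,
{\em On the braid index of alternating links},
Trans. Amer. Math. Soc. \textbf{326} (1991), 237--260.

\bibitem{N} S. Negami,
{\em Ramsey theorems for knots, links and spatial graphs},
Trans. Amer. Math. Soc. \textbf{324} (1991), 527--541.

\bibitem{OSS} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o,
{\em Grid Homology for Knots and Links},
Math. Surveys Monogr. \textbf{208}, Amer. Math. Soc., 2015.

\end{thebibliography}

\end{document}
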